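# The Painlevé test and the existence of residual symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract:** Residual symmetries are read off from truncated Painlevé expansions, whose existence is usually assumed or checked one equation at a time. We derive it from the Painlevé test. Consider a weighted homogeneous dispersive system with any number of components and of independent variables. If one balance passes the test and has no positive index, then the generic solution is the seed of a truncated expansion and carries a nonzero residual symmetry. The index condition is automatic when all poles are multiple, and a linearizable example shows that it cannot be dropped. We also show that $n$ nonresonant solitons whose poles pass the test give $n$ commuting nonlocal symmetries of the generic solution. These are localized together, and their finite transformation is rational in the group parameters. No Lax pair, Schwarzian form or bilinear form is assumed.

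## 1 Introduction

The method of Weiss, Tabor and Carnevale (WTC) [1, 2] has two parts. The Painlevé test checks that an equation has a full family of Laurent solutions. The series is then truncated at the constant term in the hope of finding a Bäcklund transformation. The truncated equations are heavily overdetermined, and their consistency has been established model by model [3, 4, 5, 6].

The residue of a truncated expansion solves the linearized equation [7]. Gao, Lou and Tang named it the residual symmetry and localized it for a supersymmetric Korteweg–de Vries (KdV) system [8]. Lou [9] stated the residual symmetry theorem for arbitrary Painlevé integrable systems. He also localized $n$ residual symmetries of the KdV equation and integrated them to its $n$th Bäcklund transformation. Later papers, such as [10], treat further individual equations.

The general theorem of [9] takes the truncated expansion as given, and the $n$-fold theorem is specific to KdV. Here we prove both the existence of the expansion and the $n$-fold theorem for general classes of systems. To our knowledge neither was known. The connection between the Painlevé property and Hirota's method was explored on examples in [11, 12]. Recent work [13] derives $N$-soliton conditions from the three-soliton condition for classes of bilinear equations.

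We regard a truncated expansion as a rational curve of solutions and deform one such curve until its seed is generic. The idea is borrowed from the deformation theory of compact submanifolds [14]. The tools are plane wave expansions [15] and Halphen's theorem [16], whose use for operators with trivial monodromy is familiar from [17].

Section 2 contains the localization theorem, the existence theorem, examples and a counterexample. Section 3 treats multiple residual symmetries. Section 4 is a summary and discussion.

## 2 Residual symmetries of systems passing the Painlevé test

Let $v=(v^1,\dots,v^N)$ depend on $x$ and $t=(t_1,\dots,t_m)$, $m\ge1$, and consider
$$v_x=F[v].\tag{1}$$
Here $F$ is a polynomial with constant coefficients in $v$ and its $t$-derivatives, and $F[0]=0$. Give $v^a$ a positive integer weight $\alpha_a$, give $\partial_x$ weight $1$, and give each $\partial_{t_i}$ a weight greater than $1$. We assume that every monomial of $F^a$ has weight at most $\alpha_a+1$. The system is *homogeneous* if equality always holds. A scalar equation solved for its highest $x$-derivative is written in this form with $v=(u,u_x,\dots)$.

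Let $\mathcal A$ be the ring of polynomials in $v$ and its $t$-derivatives, with $\partial_x$ acting by (1). A statement holds for the *generic solution* if there is a nonzero $f_0\in\mathcal A$ with the following property. For every local holomorphic solution with $f_0[v]\not\equiv0$, the statement holds on some open subset of its domain.

A *truncated expansion* is a family
$$v^a(s)=\sum_{j=0}^{\alpha_a}g^a_j\,(\phi-s)^{-j},\qquad \phi_x\ne0,\tag{2}$$
that solves (1) for every constant $s$. This is the usual requirement that all powers of $\phi$ vanish separately. Its *seed* is $g_0$ and its *residual symmetry* is $g_1$.

More generally, fix $d_1,\dots,d_n$ and put
$$v^a(\epsilon)=\frac{P^a(\epsilon)}{\tau(\epsilon)^{\alpha_a}},\qquad \tau(0)=1.\tag{3}$$
Here $\tau$ and $P^a$ are polynomials in $\epsilon=(\epsilon_1,\dots,\epsilon_n)$, of degrees at most $d_i$ and $\alpha_ad_i$ in $\epsilon_i$. Requiring (3) to solve (1) for all $\epsilon$ gives finitely many polynomial differential equations for their coefficients. We call these the *prolonged system*, and $v=P(0)$ the seed. For $n=d_1=1$, the substitution $\tau=1+\epsilon\phi$, $s=-1/\epsilon$ turns (3) into (2).

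The following elementary statement is the general form of the localizations in [8, 9].

**Theorem 1.** *Localization theorem.* The functions $\sigma_i=\partial_{\epsilon_i}v(0)$ are symmetries of (1) at the seed. They extend to commuting Lie point symmetries of the prolonged system,
$$Y_i\tau=\partial_{\epsilon_i}\tau-\tau_i\tau,\qquad Y_iP^a=\partial_{\epsilon_i}P^a-\alpha_a\tau_iP^a,\qquad \tau_i=\partial_{\epsilon_i}\tau(0).$$
The finite transformation of $\sum\lambda_iY_i$ takes the seed to $v(\lambda)$.

*Proof.* The map
$$\tau(\epsilon)\mapsto\frac{\tau(\epsilon+\lambda)}{\tau(\lambda)},\qquad P^a(\epsilon)\mapsto\frac{P^a(\epsilon+\lambda)}{\tau(\lambda)^{\alpha_a}}$$
is a point transformation of the coefficients. It preserves the degree bounds and the normalization, and it replaces $v(\epsilon)$ by $v(\epsilon+\lambda)$. These maps compose by adding the parameters $\lambda$, and their generators are the $Y_i$. ∎

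For (2) we have $\sigma_1=g_1$ and $\phi\mapsto\phi/(1+\lambda\phi)$. So localization is always possible, and the real question is whether the prolonged system has solutions over a given seed. To answer it we need three notions.

**Dispersion.** Write the linearization of (1) at zero as $v_x=\Lambda(\partial_t)v$, and let
$$\Sigma=\{\theta=(k,\omega):\det(k-\Lambda(\omega))=0\}\subset\mathbb C^{m+1}.$$
The system is *dispersive* if $\Lambda(\omega)$ is diagonalizable for generic $\omega$ and no irreducible component of $\Sigma$ is a hyperplane.

**Principal balances.** Let $F_0^a$ be the part of $F^a$ of weight $\alpha_a+1$ that has no $t$-derivatives. A *balance* is a vector $b\ne0$ with $F_0^a(b)=-\alpha_ab^a$. Its Kowalevski matrix $\mathcal K=F_0'(b)+\operatorname{diag}(\alpha_a)$ has the eigenvector $y_1=(\alpha_ab^a)$ with eigenvalue $j_1=-1$. The balance is *principal*, or passes the WTC test, if two conditions hold.

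- The vector $y_1$ extends to an eigenbasis $y_1,\dots,y_N$ whose other eigenvalues $j_2,\dots,j_N$ are nonnegative integers.
- The recursion for the formal solutions
$$\Phi^a[\xi,c]=\sum_{j\ge0}v^a_j(t)\,(x-\xi(t))^{j-\alpha_a}\tag{4}$$
is solvable for arbitrary functions $\xi(t),c_2(t),\dots,c_N(t)$, where $c_l$ is the free coefficient along $y_l$ at step $j_l$.

As usual, the $c_l$ with $j_l=0$ are local coordinates on the variety of balances near $b$. The $v_j$ are holomorphic in these coordinates, and polynomial in the other $c_l$ and in the derivatives of $\xi$ and $c$.

**Indices.** A homogeneous system has the exact solution $V^a=b^az^{-\alpha_a}$, where $z=x-s$. On perturbations $W(z)e^{\omega\cdot t}$, its linearization at $V$ reads
$$W'=A(z;\omega)W,\qquad A=\Lambda(\omega)+A_1(\omega)z^{-1}+\cdots,\tag{5}$$
with $A$ polynomial in $1/z$. For generic $\omega$, let $\Pi_k$ project onto the eigenspace of $\Lambda(\omega)$ with eigenvalue $k$, along the other eigenspaces. The *indices* of $b$ are the eigenvalues of $\Pi_kA_1$ on these eigenspaces.

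Only quadratic terms of $F$ containing an undifferentiated component of weight $1$ contribute to $A_1$. If there are no such terms, in particular if all $\alpha_a\ge2$, then every index is zero.

**Theorem 2.** *Existence theorem.* Let (1) be homogeneous and dispersive, and let it have a principal balance with no positive index. Then the generic solution is the seed of a truncated expansion (2) with $g_1\ne0$. It therefore has a nonzero residual symmetry, which is localized by Theorem 1.

The proof uses three lemmas, none of which needs homogeneity. For a multi-index $J\in\mathbb N^M$, where $\mathbb N$ includes $0$, write $|J|=\sum J_i$, $\omega_J=\sum J_i\omega_i$, and similarly $k_J$ and $\theta_J$.

Let $V(z)$ be any $t$-independent meromorphic solution with $V^a=z^{-\alpha_a}(b^a+O(z))$, where $b$ is principal. Let $\zeta_1,\dots,\zeta_M$ be formal variables with $\partial_t\zeta_i=\omega_i\zeta_i$. Substituting $v=V+\sum_{J\ne0}W_J(z)\zeta^J$ into (1) gives
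$$W_J'=A(z;\omega_J)W_J+R_J.\tag{6}$$
Here $A$ is the linearization at $V$, and $R_J$ is a polynomial in $V$ and the $W_I$ with $I\le J$, $I\ne J$. If $|J|=1$ then $R_J=0$.

**Lemma 1.** Let $\mathcal J$ be a set of multi-indices that contains, with each $J$, all $I\le J$. Work modulo the other monomials. Let $W_J$, $J\in\mathcal J$, be any local solutions of (6) near $z=0$. Then every $W_J$ is meromorphic at $z=0$. Moreover, there is a series $\xi(\zeta)$ without constant term such that all coefficients of $(z-\xi)^{\alpha_a}v^a$ are holomorphic at $z=0$.

*Proof.* The weights give $A^a_{a'}=O(z^{\alpha_{a'}-\alpha_a-1})$. After the components are multiplied by $z^{\alpha_a}$, the system therefore has a singularity of the first kind. Hence formal Laurent solutions of (6) converge whenever $R_J$ is meromorphic.

We have $V=\Phi[0,c^0]$ for a constant $c^0$. The compatibility conditions of the test are identities, so we may replace $\xi$ and $c-c^0$ by series in $\zeta$ without constant terms and expand (4) in $\zeta$.

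Adding $\zeta^J$ to $\xi$ or to one $c_l$ affects only the coefficients of $\zeta^I$ with $I\ge J$. It changes the coefficient of $\zeta^J$ by a Laurent solution of $W'=A(z;\omega_J)W$ with leading term $(y_l^az^{j_l-\alpha_a})_a$, where $l=1$ corresponds to $\xi$. These $N$ solutions are independent, so they form a basis.

Proceed by induction on $|J|$, assuming that $\Phi[\xi,c]$ agrees with $v$ in lower degrees. Its coefficient of $\zeta^J$ is a Laurent solution of (6), and so converges. Then $W_J$ differs from it by a combination of the basis solutions. Thus $W_J$ is meromorphic, and adjusting the $\zeta^J$ terms of $\xi$ and $c$ removes the difference. In the end $v=\Phi[\xi,c]$, and the last assertion follows from (4). ∎

"Very general" will mean outside a countable union of proper algebraic subsets.

**Lemma 2.** Let (1) be dispersive. Let $0\ne f\in\mathcal A$ have lowest degree $M$, and let $\Theta\subset\mathbb C^{m+1}$ be countable. For very general $\omega_1,\dots,\omega_M$ the following hold.

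(a) For all $\theta_i=(k_i,\omega_i)\in\Sigma$, all $\theta\in\Theta$, and all $J$ with at least two nonzero entries, $\theta_J+\theta\notin\Sigma$.

(b) From any eigenbases of the $\Lambda(\omega_i)$ one can select vectors $e_i$, with eigenvalues $k_i$, with the following property. For every series $v=\sum_{J\ne0}u_J\eta^Je^{\theta_J\cdot(x,t)}$ whose linear coefficients are the $e_i$, the coefficient of $\eta_1\cdots\eta_M$ in $f[v]$ is nonzero.

*Proof.* (a) Let $\Sigma'$ and $\Sigma''$ be components of $\Sigma$. Neither is a hyperplane, so their tangent hyperplanes at a generic pair of points differ. Hence $(\theta',\theta'')\mapsto j'\theta'+j''\theta''$ is dominant for $j',j''\ge1$. Each condition $\theta_J+\theta\in\Sigma$ therefore defines a subset of $\Sigma^M$ of dimension less than $mM$. Its projection to the $\omega_i$ lies in a proper algebraic subset.

(b) Up to an exponential factor, this coefficient is the polarization of the lowest part of $f$, evaluated at the functions $e_ie^{\omega_i\cdot t}$ at $t=0$. It is a multilinear form in the $e_i$ whose coefficients are polynomials in the $\omega_i$, not all zero. A nonzero multilinear form is nonzero on some tuple of basis vectors. ∎

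The last lemma passes from formal to holomorphic solutions. It uses two standard results for partial differential rings of characteristic zero.

- *Extension theorem* [18]. Let $\mathcal B$ be a differential domain, differentially finitely generated over $\mathcal A$, and let $0\ne h\in\mathcal B$. There is a nonzero $f_0\in\mathcal A$ such that every differential homomorphism from $\mathcal A$ to a field that does not annihilate $f_0$ extends to $\mathcal B$, with values in a larger field, without annihilating $h$.
- *Embedding theorem* [19]. Let a differential field of meromorphic functions be finitely generated over $\mathbb Q$. Every finitely generated differential extension of it can be realized by meromorphic functions on a smaller domain.

Call a seed *free* if no nonzero element of $\mathcal A$ vanishes on it.

**Lemma 3.** Let $h$ be a differential polynomial in the unknowns of the prolonged system.

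(a) Suppose that for every nonzero $f\in\mathcal A$ the system has a solution in some differential $\mathbb C$-algebra, with $h$ invertible and $f[v]\ne0$. Then it has a solution in a differential field, with a free seed and $h\ne0$.

(b) If it has such a solution in a field, then the generic solution of (1) is the seed of a holomorphic solution with $h\ne0$.

*Proof.* (a) The products $h^pf$ with $p\ge0$ and $0\ne f\in\mathcal A$ form a multiplicative set. By hypothesis it misses the differential ideal of the system. A differential ideal containing the latter, and maximal among those missing this set, is prime. Take the fraction field of the quotient.

(b) Apply the extension theorem to the algebra generated by this solution, which contains $\mathcal A$. If $v$ is holomorphic and $f_0[v]\not\equiv0$, we obtain a solution over $v$ in an abstract differential field. Only finitely many complex constants occur in the equations and in $h$, so the embedding theorem makes this solution meromorphic on a smaller domain. Shrink the domain again to avoid its poles and the zeros of $h$. ∎

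*Proof of Theorem 2.* We use Halphen's theorem for systems [16]. It states that if $Q(z)$ is rational and bounded at infinity, and all solutions of $W'=QW$ are meromorphic in $\mathbb C$, then there is a basis of solutions $e^{kz}R(z)$ with $R$ rational.

*Step 1: one wave.* Take $V^a=b^az^{-\alpha_a}$ and a generic $\omega$. By Lemma 1 and Halphen's theorem, (5) has a basis of solutions $e^{kz}R(z)$. Each $R$ is a Laurent polynomial, because $z=0$ is the only finite singular point. If $R=z^\mu(e+e'/z+\cdots)$ at infinity, then
$$\Lambda e=ke,\qquad \mu e+(k-\Lambda)e'=A_1e.$$
Hence $\Pi_kA_1e=\mu e$, so $\mu$ is an index and $\mu\le0$.

For each $k$, choose the basis adapted to the filtration by $\mu$. Leading vectors with the same $k$ and $\mu$ are then independent. The others belong to different eigenvalues of $\Lambda$ or of $\Pi_kA_1$. So the $N$ leading vectors form an eigenbasis of $\Lambda(\omega)$.

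*Step 2: several waves.* Fix $0\ne f\in\mathcal A$. Choose $\theta_i$ and $e_i$, $1\le i\le M$, by Lemma 2, with $\Theta=\{0\}$ and the eigenbases of Step 1. Let $\mu_i$ be the index of $e_i$. For $J\in\{0,1\}^M$ we construct solutions of (6) of the form
$$W_J=e^{k_Jz}U_J(z),\qquad U_J\in\mathbb C[z,z^{-1}],\qquad U_J=O(z^{\mu_J})\ \text{at infinity},$$
where $\mu_J=\sum J_i\mu_i$. Step 1 does this for $|J|=1$.

For $|J|\ge2$, induction gives $R_J=e^{k_Jz}r_J$ with a Laurent polynomial $r_J=O(z^{\mu_J})$. By Lemma 1, every solution of (6) is meromorphic in $\mathbb C$. Adjoin $e^{k_Jz}$ as an extra unknown, which makes the system homogeneous, and apply Halphen's theorem. Every solution of (6) is then a sum of exponentials with rational coefficients.

Distinct exponentials are independent over $\mathbb C(z)$, so the part with exponent $k_J$ solves (6) by itself. Call it $e^{k_Jz}U_J$. Then $U_J$ has no finite pole other than $0$, and
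$$U_J'+\bigl(k_J-\Lambda(\omega_J)+O(1/z)\bigr)U_J=r_J.$$
Since $\theta_J\notin\Sigma$, the matrix $k_J-\Lambda(\omega_J)$ is invertible. Therefore $U_J=O(z^{\mu_J})$.

*Step 3: truncation.* Take constants $\eta_i$ with $\eta_i^2=0$, and put
$$z=x-s,\qquad \zeta_i=\eta_i(-s)^{-\mu_i}e^{k_is+\omega_i\cdot t}.$$
With $U_0=V$, we obtain for every $s$ the solution
$$v(s)=\sum_J\eta^Je^{\theta_J\cdot(x,t)}(-s)^{-\mu_J}U_J(x-s).\tag{7}$$
Since $\mu_J\le0$, each coefficient is a rational function of $s$ whose only possible pole is $s=x$. Each has a finite limit at $s=\infty$. The series $v(\infty)$ has no constant term and has linear coefficients $e_i$. By Lemma 2(b), $f[v(\infty)]\ne0$.

The series $\xi$ of Lemma 1 becomes a nilpotent function $\xi(t,s)$ with entire coefficients. Define $\phi(x,t)$ by $\phi+\xi(t,\phi)=x$. This equation is solved by finitely many iterations. Then
$$x-s-\xi(t,s)=\phi-s+\xi(t,\phi)-\xi(t,s)=(\phi-s)(1+\nu),$$
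where $\nu$ is nilpotent with entire coefficients.

By Lemma 1, $(\phi-s)^{\alpha_a}v^a(s)$ has no pole at $s=x$. It is rational in $s$, has no other finite pole, and is $O(s^{\alpha_a})$ at infinity. So it is a polynomial in $s$ of degree at most $\alpha_a$. Thus (7) has the form (2), with seed $v(\infty)$.

Modulo the $\eta_i$ we have $\phi=x$ and $g^a_{\alpha_a}=b^a$. Fix $a$ with $b^a\neq0$. Then $h=\phi_xg^a_{\alpha_a}$ is invertible.

*Step 4: holomorphic solutions.* Since $f$ was arbitrary, Lemma 3(a) gives a truncated expansion over a differential field, with a free seed and $h\ne0$. Adjoin a transcendental constant $\lambda$ and apply Theorem 1.

The new seed $v(\lambda)$ is free, because $f[v(\lambda)]$ takes the nonzero value $f[v(0)]$ at $\lambda=0$. The new $h$ is the old one divided by a power of $1+\lambda\phi$. The new residue is $dv(\lambda)/d\lambda$, which is nonzero because the family has a pole. Apply Lemma 3(b) to the product of $h$ and a nonzero component of the residue. Theorem 2 is proved. ∎

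The following equations are homogeneous and dispersive, and all have $A_1=0$. Their principal balances are well known [1, 2, 4].

| Equation | Pole order | Resonances |
|---|---|---|
| KdV | 2 | −1, 4, 6 |
| Fifth order KdV | 2 | −1, 2, 5, 6, 8 |
| Sawada–Kotera (SK) | 2 | −1, 2, 3, 6, 10 |
| Kaup–Kupershmidt (KK) | 2 | −1, 3, 5, 6, 7 |
| Boussinesq, Kadomtsev–Petviashvili (KP) | 2 | −1, 4, 5, 6 |
| Modified KdV | 1 | −1, 3, 4 |
| Nonlinear Schrödinger pair | 1 | −1, 0, 3, 4 |

Thus Theorem 2 covers every example of [9] without solving any truncation equations. It also covers the Burgers equation, whose index is $-1$.

The Painlevé property alone, however, does not guarantee a truncated expansion over generic solutions.

**Theorem 3.** *Non-existence theorem.* The homogeneous dispersive system
$$u_t=u_{xx}+2uu_x,\qquad w_t=-w_{xx}+2(uw)_x\tag{8}$$
is linearizable and has a principal balance with indices $-1$ and $+1$. Every nonconstant truncated expansion of (8), whatever its pole orders, has $w\equiv0$.

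*Proof.* Give $u$, $w$ and $\partial_t$ the weights $1$, $2$ and $2$. The dispersion variety is $(k^2-\omega)(k^2+\omega)=0$. The general solution is
$$u=\psi_x/\psi,\qquad w=\psi\chi,\qquad\text{where}\quad \psi_t=\psi_{xx},\quad \chi_t=-\chi_{xx}.$$
The balance $u=1/z$, $w=0$ has resonances $-1,2,3,4$. The free functions are supplied by Cauchy data for $\psi$ and $\chi$ on $x=\xi(t)$, with $\psi=0$ there. So the balance is principal. The linearized system has the solutions $\delta u=(e^{kz}/z)_z$ for $k^2=\omega$ and $\delta w=ze^{kz}$ for $k^2=-\omega$. These give the two indices.

Now take a nonconstant truncated expansion. If $u(s)$ had no pole, then $w(s)$ would have none, because $w_{xx}$ would be the only most singular term of the second equation. So $u(s)$ has a pole at $\phi=s$. The first equation forces $u\sim1/z$, where $z$ is the distance in $x$ from the pole.

If $w(s)\not\equiv0$, its leading exponent $l$ satisfies $l(l-1)-2l+2=0$, so $l=1$ or $2$. Hence $w(s)$ has no pole and is independent of $s$. It vanishes on $\phi=s$ for every $s$, so $w\equiv0$. Theorem 3 is proved. ∎

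## 3 Bäcklund transformations generated by multiple residual symmetries

We now drop homogeneity and deform solitons instead of the solution $bz^{-\alpha}$.

By a *soliton* with wave vector $\theta=(p,\omega)$, $p\ne0$, we mean a solution $S(E)$, $E=e^{px+\omega\cdot t}$, with these properties.

- $S$ is rational, $S(0)=S(\infty)=0$ and $S'(0)\ne0$.
- At each pole, $S^a$ has order at most $\alpha_a$, and the leading coefficients in $x$ form a principal balance.

Then $\theta\in\Sigma$, and $S'(0)$ is a corresponding eigenvector.

Solitons with wave vectors $\theta_1,\dots,\theta_n$ and distinct $p_i$ are *nonresonant* if, for $J\in\mathbb N^n$,
$$\theta_J\notin\Sigma\quad(|J|\ge2),\qquad\quad j\Sigma'+\theta_J\not\subset\Sigma\quad(j\ge1,\ j+|J|\ge2),\tag{9}$$
for every component $\Sigma'$ of $\Sigma$ and every such integer $j$. These conditions involve only the dispersion relation.

**Theorem 4.** *$n$th Bäcklund transformation theorem.* Let (1) be dispersive, and let $S_1,\dots,S_n$ be nonresonant solitons with $d_1,\dots,d_n$ poles. Then the generic solution is the seed of a family (3) with these degrees, whose symmetries $\sigma_1,\dots,\sigma_n$ are linearly independent. They are localized to commuting Lie point symmetries, and the finite transformation of $\sum\lambda_i\sigma_i$ is
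$$v^a\longmapsto P^a(\lambda)/\tau(\lambda)^{\alpha_a}.$$
If $d_i=1$, then $\tau$ is affine in $\lambda_i$, and $\sigma_i$ is the residual symmetry of a truncated expansion with singular manifold $\phi_i=\tau_i$.

*Proof. Step 1: a formal solution.* Fix $0\ne f\in\mathcal A$. Choose further waves $\theta_{n+1},\dots,\theta_{n+M}$, with eigenvectors $e_i$, by Lemma 2 with $\Theta=\{\theta_J:J\in\mathbb N^n\}$. By (9) and Lemma 2(a), a very general choice has $\theta_J\notin\Sigma$ for all $J\in\mathbb N^{n+M}$ with $|J|\ge2$.

Put $e_i=S_i'(0)$ for $i\le n$, and let $X_i$ be formal variables differentiated like $e^{\theta_i\cdot(x,t)}$. There is then a unique solution
$$v=\sum_{J\ne0}u_JX^J$$
with linear coefficients $e_i$. By uniqueness, its restriction to the $X_i$-axis is $S_i(X_i)$ for $i\le n$.

*Step 2: rationality in one variable.* Fix $i\le n$. Write $E=X_i$, $S=S_i$, $p=p_i$, and let $\hat X$ denote the other variables.

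Replace $x$ by $x+\omega_i\cdot t/p$, so that $S$ no longer depends on $t$. The new $t$-derivatives are $\partial_t-(\omega_i/p)\partial_x$. Since $\partial_x$ has smaller weight than every $\partial_{t_l}$, this is a triangular change of generators of $\mathcal A$. So the system keeps the form (1), with the same weights and principal balances. We use the new coordinates throughout this step.

Write $v=\sum U_J(E)\hat X^J$ with $U_0=S$, and put $X_j=e^{k_jx}\zeta_j$ for $j\ne i$. Then $W_J=e^{k_Jx}U_J$ satisfies (6), that is,
$$pE\frac{dU_J}{dE}=\bigl(A(E)-k_J\bigr)U_J+r_J(E).\tag{10}$$
The matrix $A(E)$ is rational, has poles only at those of $S$, and satisfies $A(0)=A(\infty)=\Lambda(\omega_J)$.

We claim that $U_J$ is rational, has poles only at those of $S$, and is bounded at infinity. By induction on $|J|$, this holds for $r_J$. The points $E=0$ and $E=\infty$ are singularities of the first kind, so the power series $U_J$ converges.

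By Lemma 1, $W_J$ continues meromorphically through each singular point, and hence to the whole $x$-plane. By the identity theorem, $e^{-k_Jx}W_J$ keeps the period $2\pi\sqrt{-1}/p$. So $U_J$ is meromorphic in the $E$-plane. Its growth at infinity is at most polynomial, so it is rational. If it grew like $E^l$ with $l\ge1$, the leading term of (10) would give $\theta_J+l\theta_i\in\Sigma$. This was excluded in Step 1, and the claim follows.

Let $x_l$, $1\le l\le d_i$, represent the poles of $S$, and let $\xi_l(\zeta)$ be the corresponding series of Lemma 1. The substitution $X_j=\zeta_je^{k_j(x_l+\xi_l)}$ is an invertible formal change of variables. It therefore defines a series
$$\rho_l(\hat X)=e^{-p(x_l+\xi_l)}.$$
The function $1-\rho_l(\hat X)E$ vanishes at $x=x_l+\xi_l$, so it is divisible by $x-x_l-\xi_l$. By Lemma 1, every coefficient of
$$v^a\prod_{l=1}^{d_i}\bigl(1-\rho_l(\hat X)E\bigr)^{\alpha_a}\tag{11}$$
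is regular at all the poles of $S$. Hence (11) is a polynomial in $E$ of degree at most $\alpha_ad_i$. The values $1/\rho_l$ are distinct and are actual poles of $v$, as one sees by setting $\hat X=0$.

*Step 3: joint rationality.* Let $K$ be the fraction field of $\mathbb C[[X_{n+1},\dots,X_{n+M}]]$. Consider a series $w\in K[[X_1,\dots,X_n]]$ with the following property. For each $i$ there is a series with constant term $1$, polynomial in $X_i$, whose product with $w$ is polynomial in $X_i$. We show by induction on $n$ that $w$ is rational.

Write $w=\sum w_jX_1^j$. Each $w_j$ inherits the property in $X_2,\dots,X_n$, as one sees by expanding the corresponding quotients in $X_1$. So $w_j\in K(X_2,\dots,X_n)$. The property for $i=1$ gives a nontrivial linear recurrence for the $w_j$ with large $j$. Its coefficients solve a linear system over $K(X_2,\dots,X_n)$, so they can be chosen in that field. Thus $w$ is rational.

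By (11), this applies to every $v^a$. Let $\tau$ be the product of the distinct irreducible factors of their reduced denominators. Since the $v^a$ are power series, we can normalize $\tau(0)=1$. Coprime polynomials stay coprime under field extension, so (11) gives, for each $i$,
$$\tau=\tau|_{X_i=0}\prod_{l=1}^{d_i}(1-\rho_lX_i).$$
It also shows that $P^a=\tau^{\alpha_a}v^a$ is a polynomial of degree at most $\alpha_ad_i$ in $X_i$.

*Step 4: the prolonged system.* The substitution $X_i\mapsto\epsilon_iX_i$, $i\le n$, commutes with all derivatives. It turns $\tau$ and $P$ into a solution of the prolonged system in the differential field $K(X_1,\dots,X_n)$. The seed is $v|_{X_1=\dots=X_n=0}$, and $f$ does not vanish on it, by Lemma 2(b). Moreover
$$\sigma_i=X_i\bigl(e_i+O(X_{n+1},\dots,X_{n+M})\bigr).$$

Fix a linear form $\ell$ with $\ell(e_i)\ne0$ for $i\le n$. Let $h$ be the product of the Wronskian in $x$ of $\ell(\sigma_1),\dots,\ell(\sigma_n)$ and the $x$-derivatives of the coefficients of $\epsilon_1^{d_1},\dots,\epsilon_n^{d_n}$ in $\tau$. This differential polynomial does not depend on $f$. It is nonzero on our solution, because the $p_i$ are distinct and nonzero and $\rho_l(0)\ne0$.

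Lemma 3 now gives the required family over the generic solution, and Theorem 1 gives the localization. If $d_i=1$, the restriction to the $\epsilon_i$-axis has the form (2), with $\phi=\tau_i$ and $\phi_x\ne0$. Theorem 4 is proved. ∎

For $d_i>1$, the same restriction has $d_i$ singular manifolds, and $\sigma_i$ is the sum of their residues. Taking $M=0$ in Steps 1–3 also produces an $n$-soliton solution $P/\tau^\alpha$ from the one-soliton solutions alone.

Condition (9) is easy to verify. For $\omega=\pm k^r$ with $r\ge2$, it holds for any distinct positive $p_i$. Indeed, $(\sum J_ip_i)^r>\sum J_ip_i^r$ when $|J|\ge2$, and $(jk+p_J)^r-jk^r$ is constant in $k$ only if $j=1$ and $J=0$. For the Boussinesq and KP dispersion relations, it holds for very general wave vectors, by Lemma 2(a) and a comparison of coefficients.

So Theorem 4 applies with $d_i=1$ to the KdV, fifth order KdV, SK, Boussinesq and KP equations. It applies with $d_i=2$ to the KK and modified KdV equations. For KdV, the determinant found in [9] is, up to sign, an explicit $\tau$ of this kind.

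## 4 Summary and discussion

For a homogeneous dispersive system, one principal balance without positive indices is enough for the truncation method to succeed at the generic solution. The premise of the residual symmetry theorem thus becomes a consequence of the Painlevé test. System (8) shows that a condition beyond the test is necessary.

When one-soliton solutions are available, the test also yields the simultaneous localization of any number of nonresonant symmetries, their commutativity, and the rational form of their finite transformation. These statements hold in any number of independent variables and do not use a linear problem.

Three limits should be noted.

1. The results are local and concern generic solutions. The exceptional polynomial $f_0$ is not computed.
2. Theorem 2 does not assert that the expansion contains a spectral parameter, and Theorem 4 does not assert that $\tau$ is a determinant.
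3. The weights of the $\partial_{t_i}$ must exceed $1$, which leaves out hyperbolic models such as the sine-Gordon equation.

We have not proved a converse of Theorem 2. It would be interesting to know whether a truncated expansion over the generic solution forces both the WTC test and the index condition.
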